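\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\lrsg}{\leftrightsquigarrow}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gaplin}{(1-\eps,s)\text{-}\mathrm{GapMaxMin}\text{-}k\text{-}\mathsf{LIN}_q}

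\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Reconfiguration of Linear Equations and Unique Games:\\ Sharp Thresholds between \P, \NP\ and \PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reconfiguration Inapproximability Hypothesis, now a theorem, is the PCP theorem of combinatorial reconfiguration. Its optimal form for arbitrary constraints over large alphabets was found by Hirahara and Ohsaka [FOCS'26]. This paper determines what becomes of two further pillars of classical inapproximability, H\aa stad's theorem and the Unique Games Conjecture.
\smallskip

Given two solutions to a system of $k$-variable linear equations over $\F_q$, with $k\ge3$, we want to tell whether one can be changed into the other while always satisfying a $1-\eps$ fraction of the equations, or whether even a fraction $s$ cannot be maintained. We show that, as $\eps\to0$, this problem has a sharp threshold at $s=\frac1q+(1-\frac1q)2^{2-k}$. Above the threshold it is \PSPACE-complete. Below it, sequences of linear length suffice and the problem is in \NP.
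\smallskip

If $q=2$ or $k=3$, there is a second sharp threshold, between \P\ and \NP-completeness, at $s=1/2$. For instance, 3-XOR reconfiguration is in \P\ for $s<1/2$, \NP-complete for $1/2<s<3/4$, and \PSPACE-complete for $s>3/4$.
\smallskip

Finally, we give a semidefinite programming algorithm that reaches the optimal threshold $2^{2-k}$ for all $k$-ary unique constraints, over any alphabet. The case $k=2$ shows that the reconfiguration analogue of the Unique Games Conjecture is false unless $\P=\NP$.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

A \emph{reconfiguration} problem asks whether two solutions of a search problem are joined by a sequence of small changes. For a constraint satisfaction problem (CSP), a step changes one variable. In the approximate version, introduced by Ito et al.~\cite{IDH11}, the intermediate assignments may violate constraints, and a sequence is judged by its worst assignment.

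Hardness has two meanings here. \NP-hardness rules out efficient algorithms. \PSPACE-hardness also rules out, unless $\NP=\PSPACE$, that good sequences of polynomial length always exist. Ito et al.\ asked for hardness of approximation of the second kind. Ohsaka~\cite{Ohs23} reduced their question to the Reconfiguration Inapproximability Hypothesis (RIH), which was then proved by Guruswami, Karthik C.~S., Manurangsi, Ren and Wu~\cite{GKMRW} and, independently, by Hirahara and Ohsaka~\cite{HO24}.

RIH gives an unspecified constant gap. The authors of~\cite{GKMRW} asked where \PSPACE-hardness really begins, and they raised the possibility that an \NP-hard gap problem could lie well below \PSPACE. After progress in~\cite{Ohs24,GMWZ26}, Hirahara and Ohsaka~\cite{HO26} answered this for arbitrary $k$-ary constraints. With perfect completeness, soundness above $2^{1-k}$ is \PSPACE-hard for a large enough alphabet, and soundness below $2^{1-k}$ is in \NP. Much less is known when the alphabet and the predicate are fixed. For E$k$-SAT, for example, the best ratio is known to be $1-\Theta(1/k)$, with different constants on the two sides~\cite{HO25}.

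In the classical theory, the passage from large alphabets to fixed predicates was made by H\aa stad's theorem on linear equations~\cite{Has01}. It was continued through Khot's Unique Games Conjecture~\cite{Kho02}, a proof of which was recently announced~\cite{OAI26}. This leads to the question studied here:
\begin{center}
\emph{What are the reconfiguration counterparts of H\aa stad's theorem\\ and of the Unique Games Conjecture?}
\end{center}

\subsection{Our Contribution}

The input of $\gaplin$ is a system of linear equations over $\F_q$, each on exactly $k$ variables, together with two assignments. In the completeness case, some reconfiguration sequence between them satisfies at least a $1-\eps$ fraction of the equations at all times. In the soundness case, every sequence drops below $s$. As in H\aa stad's theorem, we need $\eps>0$, since changing one variable of an exact solution violates every equation that contains it. All results below are unconditional.

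\subsubsection{The Exact Threshold of \PSPACE-Hardness}

Define
\[
\theta(k,q):=\frac1q+\Big(1-\frac1q\Big)\,2^{2-k}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$, let $q$ be a prime power, and let $s\in(0,1)$.
\begin{enumerate}
\item[(a)] If $s>\theta(k,q)$, then $\gaplin$ is \PSPACE-complete for every $\eps\in(0,1-s)$.
\item[(b)] If $s<\theta(k,q)$, then there are constants $\eps,C>0$ with the following property. Whenever two assignments to an $n$-variable system are joined by a sequence of value at least $1-\eps$, they are joined by one of value at least $s$ and length at most $Cn$. In particular, $\gaplin$ is in \NP.
\end{enumerate}
\end{theorem}

In the language of~\cite{HO24}, \PSPACE\ has reconfiguration proofs that are checked by a single parity of three bits, with completeness $1-\eps$ and soundness $3/4+\eps$. The constant $3/4$ is optimal for such verifiers unless $\NP=\PSPACE$.

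\subsubsection{Tight \NP-Hardness and a Trichotomy}

Short sequences can be hard to find. For Boolean equations of any arity, and for three-variable equations over any field, we locate this second transition too.

\begin{theorem}\label{thm:tri}
Let $k\ge3$, and suppose that $q=2$ or $k=3$. For each $s\in(0,1)$ and all sufficiently small $\eps>0$, the problem $\gaplin$ is
\begin{itemize}
\item in \P, if $s<1/2$;
\item \NP-complete, if $1/2<s<\theta(k,q)$;
\item \PSPACE-complete, if $s>\theta(k,q)$.
\end{itemize}
\end{theorem}

An \NP-complete regime below a \PSPACE-complete one was first exhibited in~\cite{HO26}, for general CSPs of arity at least four. To our knowledge, Theorem~\ref{thm:tri} gives the first reconfiguration problem that has all three regimes with both boundaries known exactly. It also brings H\aa stad's constant for 3-SAT to reconfiguration. For comparison, the \NP-hardness factor proved for E$k$-SAT in~\cite{HO25} is $1-\frac1{8k}$.

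\begin{corollary}\label{cor:sat}
For every $\eps>0$, it is \NP-hard to approximate MaxMin E3-SAT Reconfiguration within a factor of $7/8+\eps$.
\end{corollary}

\subsubsection{An Optimal Algorithm for Unique Constraints}

Call a constraint \emph{unique} if no two of its satisfying tuples differ in exactly one position. Linear equations are unique, and so are the permutation constraints of Unique Games.

\begin{theorem}\label{thm:unique}
For every $k\ge2$ and $s<2^{2-k}$ there is $\eps>0$ such that the $(1-\eps,s)$-gap reconfiguration problem for unique $k$-ary constraints is in \P. Here $\eps$ does not depend on the alphabet, which may be part of the input. In the completeness case, a sequence of value at least $s$ can be found in randomized polynomial time.
\end{theorem}

For $k\ge3$ this is optimal: by Theorem~\ref{thm:main}(a), every $s>2^{2-k}$ is \PSPACE-hard over a large enough field. For $k=2$, the theorem says that Unique Games reconfiguration becomes easy at \emph{every} soundness $s<1$ once the completeness is close enough to $1$.

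\subsection{Proof Overview}

\paragraph{Short Sequences.}
Suppose that we switch from one solution to another in a random order. Halfway through, a constraint has all of its variables on the same side with probability $2^{1-k}$. For unique constraints, the mere existence of a good sequence lets us double this. Group the variables by the time at which they first move. One variable of a constraint cannot move alone, so almost every constraint meets at most $k-1$ groups. Switching whole groups gives $2^{2-k}$. A linear equation that is cut by the switch still holds if a certain partial sum is the same in the two solutions. By Ramsey's theorem, any long sequence contains two assignments for which this happens with frequency about $1/q$ or more. Such a pair is a shortcut of value about $\theta(k,q)$.

\paragraph{\PSPACE-Hardness.}
The hard instance must therefore behave like $k-1$ independent groups. Our verifier reads one large table twice and makes $k-2$ independent queries to a second table $A$. If it accepts with probability noticeably above $\theta(k,q)$, then $A$ has correlation above $1/2$ with a linear combination of a few encoded labelings. There is no single labeling to follow through time, because terms may appear, drift and cancel over exponentially many steps. We instead attach to each combination a \emph{charge} in $\F_q$. It is exactly conserved while the correlation stays above $1/2$, and it differs at the two ends of a negative instance.

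\paragraph{\NP-Hardness.}
We use the same verifier, with $A$ moving from all zeros to all ones. Each entry flips when a clock passes a long signed sum of hashed labels. If the underlying Label Cover instance has small value, then the central limit theorem makes every combination look like noise that is independent of the entry. So nothing predicts $A$ well at the moment when half of its entries are zero.

\paragraph{The Algorithm.}
We replace the unknown groups by a Gaussian field, built from a bounded number of semidefinite programs. The lost factor of two is recovered exactly, by an orthant inequality whose proof uses the fact that ground states of a spin glass come in pairs.

\begin{remark}\rm
The verifier and its Fourier analysis are a variant of H\aa stad's~\cite{Has01}. The use of direct products, together with unique decoding above agreement $1/2$, is taken from~\cite{HO26}, which builds on~\cite{IKW12}. Switching variables along an order with small cuts is the method of~\cite{GKMRW}, and passing through a random assignment is used in~\cite{HO25}. Other borrowed tools are credited where they appear.
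\end{remark}

\section{Preliminaries}

\subsection{Constraint Satisfaction Problems}

An instance consists of a variable set $V$ and a multiset $E$ of constraints, each on $k$ distinct variables. We identify a constraint with its set of variables when convenient. In $k$-$\mathsf{LIN}_q$, each constraint has the form $c_1v_1+\dots+c_kv_k=b$ with all $c_i\in\F_q^*$.

The value $\val(\psi)$ of an assignment is the fraction of constraints that it satisfies. In a \emph{reconfiguration sequence}, consecutive assignments differ in at most one variable. The value of the sequence is the least value of its members. We write $\val(\psi_s\lrsg\psi_t)$ for the largest value of a sequence from $\psi_s$ to $\psi_t$. The $(c,s)$-gap problem is to distinguish $\val(\psi_s\lrsg\psi_t)\ge c$ from $\val(\psi_s\lrsg\psi_t)<s$. It is in \PSPACE\ by Savitch's theorem. A sequence is \emph{direct} if it changes each variable at most once.

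The \emph{mass} of a variable is $\mu(v):=\frac1k\Pr_{e\in E}[v\in e]$. Thus $\mu$ is a probability measure, and a set $S$ meets at most a $k\mu(S)$ fraction of the constraints.

\begin{fact}\label{fact:light}
If the constraints are unique, then every variable changed by a sequence of value at least $1-\eps$ has mass at most $\eps$.
\end{fact}
\begin{proof}
Each constraint containing the variable $v$ fails just before or just after the change. Hence $k\mu(v)\le2\eps$.
\end{proof}

\subsection{Label Cover}

A Label Cover instance has a left-regular bipartite graph $(U,X,H)$, alphabets $\Lambda$ and $\Sigma$, and a map $\pi_h:\Lambda\to\Sigma$ for each edge $h\in H$. A \emph{labeling} is a map $\phi:U\to\Lambda$, and an \emph{assignment} is a map $\psi:X\to\Sigma$. We regard both as functions on edges: for $h=(u,x)$, put $\phi(h):=\pi_h(\phi(u))$ and $\psi(h):=\psi(x)$. The value of the instance is $\max_{\phi,\psi}\Pr_h[\phi(h)=\psi(h)]$.

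A \emph{twin} of $h$ is a uniformly random edge $h'$ with the same endpoint in $X$. If $h$ is uniform, then so is $h'$. Let $\omega$ be the largest fraction of $U$ adjacent to a single vertex of $X$. Note that $|U|\ge1/\omega$.

We use two known hardness results. The first is RIH combined with Ohsaka's degree reduction.

\begin{theorem}[{\cite{GKMRW,HO24} and \cite[Theorem 3.1]{Ohs23}}]\label{thm:rih}
There are constants $\Delta$ and $\eps_0>0$ such that the following is \PSPACE-hard. Given an E3-CNF formula in which each variable occurs at most $\Delta$ times, and satisfying assignments $\psi_s,\psi_t$, distinguish $\val(\psi_s\lrsg\psi_t)=1$ from $\val(\psi_s\lrsg\psi_t)<1-\eps_0$.
\end{theorem}

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:raz}
For every $\delta_0>0$, it is \NP-hard to distinguish Label Cover instances of value $1$ from those of value at most $\delta_0$, with degrees and alphabets depending only on $\delta_0$.
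\end{theorem}

Degrees are bounded in both theorems, and small instances can be solved by brute force. So we may always assume that $\omega$ is below any given constant.

\section{\PSPACE-Hardness above the Threshold}\label{sec:pspace}

We first describe a verifier that serves both of our reductions. We then prove Theorem~\ref{thm:main}(a), postponing the analysis of the verifier to Section~\ref{sec:decode}.

\subsection{The Linear Verifier}\label{sec:verifier}

Fix a Label Cover instance. The verifier has the following constant parameters: integers $r$ and $R$, a rational noise rate $\eta>0$, a finite set $\cT$ of \emph{times}, and a finite indexed family $\cF$ of functions $f:\cT\times\Sigma^r\to\F_q$. Let $\Omega:=\cT\times\Lambda^R$.

\begin{description}
\item[Variables:] There is a variable $A[\bx,f]$ for each $\bx\in X^r$ and $f\in\cF$. There is a variable $B[W,g]$ for each $W\in U^R$ and $g:\Omega\to\F_q$.

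\item[Probes:] To \emph{probe} $W$, choose $i_1,\dots,i_r\in[R]$, an edge $h_j=(W_{i_j},x_j)$ for each $j$, and $f\in\cF$, all uniformly and independently. The probe determines the variable $A[\bx,f]$ and the function
\[
\tilde f:\Omega\to\F_q,\qquad \tilde f(\tau,\lambda):=f\big(\tau,\pi_{h_1}(\lambda_{i_1}),\dots,\pi_{h_r}(\lambda_{i_r})\big).
\]

\item[Equations:] Choose $W$, $g$ and $c_1,\dots,c_{k-2}\in\F_q^*$ uniformly, and make $k-2$ independent probes of $W$. Choose $\nu:\Omega\to\F_q$ with independent entries, each set to $0$ with probability $1-\eta$ and chosen uniformly otherwise. Check that
\begin{equation}\label{eq:test}
B\Big[W,\ g+\nu+\sum_{j=1}^{k-2}c_j\tilde f_j\Big]-B[W,g]=\sum_{j=1}^{k-2}c_j\,A[\bx_j,f_j].
\end{equation}

\item[Encodings:] Let $\phi$ and $\psi$ agree on every edge, and let $\tau\in\cT$. Their encoding at time $\tau$ is
\[
A[\bx,f]=f(\tau,\psi(x_1),\dots,\psi(x_r)),\qquad B[W,g]=g(\tau,\phi(W_1),\dots,\phi(W_R)).
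\]
\end{description}

Write $\acc(A,B)$ for the probability that \eqref{eq:test} holds. An encoding fails only if $\nu$ is nonzero at the encoded point of $\Omega$, so it has $\acc\ge1-\eta$.

\paragraph{From the Verifier to a System.}
Listing the outcomes of the verifier gives a multiset of polynomially many equations. An equation repeats a variable with probability at most $k^2(1/R+\omega)+(1-\eta/2)^{|\Omega|}$, which is below $\eta$ for large $R$ and small $\omega$. We delete these equations. In both reductions the two endpoint assignments have $\acc\ge1-\eta$, and we also delete the equations that they violate. The result is a $k$-$\mathsf{LIN}_q$ instance whose endpoints are exact solutions, and
\begin{equation}\label{eq:clean}
|\val(A,B)-\acc(A,B)|\le3\eta\qquad\text{for all }(A,B).
\end{equation}

\paragraph{Combinations.}
An \emph{$\ell$-combination} is a list $\Phi=(a_i,\tau_i,\phi_i)_{i\in[\ell]}$ of coefficients $a_i\in\F_q$ (possibly zero), times $\tau_i\in\cT$ and arbitrary labelings $\phi_i$. For $\bh\in H^r$, let $\bx(\bh)\in X^r$ be its tuple of right endpoints, and let $\phi(\bh):=(\phi(h_1),\dots,\phi(h_r))$. Put $\kappa(0):=1$, and $\kappa(y):=-1/(q-1)$ for $y\in\F_q^*$. Define
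\[
w_\Phi(\bh,f):=\sum_{i=1}^{\ell}a_i\,f(\tau_i,\phi_i(\bh)),\qquad
\corr(A,\Phi):=\E_{\bh,f}\ \kappa\big(w_\Phi(\bh,f)-A[\bx(\bh),f]\big).
\]
Let $\Corr(A):=\max_\Phi|\corr(A,\Phi)|$ and $\Corr^+(A):=\max\{0,\max_\Phi\corr(A,\Phi)\}$, where $\Phi$ ranges over $\ell$-combinations.

\begin{lemma}[Decoding]\label{lem:decode}
Let $\zeta>0$ and $(1-\eta)^\ell\le\zeta$. Suppose that $R$ and $|U|$ are large enough in terms of $\zeta,\ell,q,r,|\Lambda|$ and $|\cT|$. Then, for all $(A,B)$,
\[
\acc(A,B)\le\frac1q+\Big(1-\frac1q\Big)\Corr(A)^{k-2}+k\zeta .
\]
For $k=3$, the same bound holds with $\Corr^+(A)$ in place of $\Corr(A)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Take a formula and assignments $\psi_s,\psi_t$ from Theorem~\ref{thm:rih}. View the formula as a Label Cover instance in which $U$ is the set of clauses, $X$ is the set of variables, $\Sigma=\{0,1\}$, and $\Lambda$ indexes the seven satisfying triples of a clause. A satisfying assignment induces a labeling that agrees with it on every edge. Let $\cT$ be a single point, which we omit from the notation, and let $\cF$ consist of all functions $\Sigma^r\to\F_q$. The endpoints are the encodings of $\psi_s$ and $\psi_t$.

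We choose the constants in the following order. Take $\zeta>0$ with $\theta(k,q)+(2k+3)\zeta<s$, then $\eta\le\min\{\zeta,\eps/6\}$, and then $\ell$ with $(1-\eta)^\ell\le\zeta$. Put
\[
d_0:=\eps_0/6,\qquad\gamma:=d_0/(12\ell),
\]
and take $r$ with $2\ell^2(1-\gamma)^r<\zeta$. Finally, take $R$ large, and assume that $\omega$ is small.

\paragraph{Completeness Analysis.}
Suppose that two satisfying assignments differ only at $x\in X$. If no clause of $W$ contains $x$, then their encodings agree on all variables of \eqref{eq:test}. So any direct sequence between the encodings has $\acc\ge1-\eta-R\omega\ge1-2\eta$ throughout. Concatenating such sequences and using \eqref{eq:clean} gives value at least $1-\eps$.

\paragraph{Soundness Analysis.}
Assume that $\val(\psi_s\lrsg\psi_t)<1-\eps_0$. For functions $\phi,\phi':H\to\Sigma$, define
\[
d(\phi,\phi'):=\Pr[\phi(h)\ne\phi'(h)],\qquad d^*(\phi,\phi'):=\Pr[\phi(h)\ne\phi'(h')],
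\]
where $h$ is uniform and $h'$ is its twin.

Call an assignment \emph{good} if it violates at most an $\eps_0/2$ fraction of the clauses. Let $\cR$ be the set of good assignments reachable from $\psi_s$ by jumps of $d$-length at most $d_0$ between good assignments. A jump affects at most a $3d_0=\eps_0/2$ fraction of the clauses, so it can be replaced by a direct sequence of value at least $1-\eps_0$. Therefore $\psi_t\notin\cR$. Define the \emph{height} of $\phi$ by $\hgt(\phi):=\min_{\psi\in\cR}d(\phi,\psi)$. Every good assignment has height either $0$ or more than $d_0$.

\begin{claim}\label{clm:height}
If labelings $\phi,\phi'$ satisfy $d^*(\phi,\phi')\le\gamma$, then their heights are both at most $d_0/4$ or both at least $3d_0/4$.
\end{claim}
\begin{proof}
For each $x\in X$, choose a random edge $h_x$ at $x$ and set $\psi(x):=\phi'(h_x)$. Then $\E\,d(\phi,\psi)=d^*(\phi,\phi')\le\gamma$. Also $\E\,d(\phi',\psi)=d^*(\phi',\phi')\le2\gamma$, as one sees by comparing both values of $\phi'$ with the value of $\phi$ on a third edge at the same vertex. So some $\psi$ is within $3\gamma$ of both labelings. As $\phi$ gives each clause a satisfying triple, $\psi$ violates at most a $9\gamma$ fraction of the clauses and is good. The claim follows because $3\gamma\le d_0/4$.
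\end{proof}

Let $I:=[d_0/3,2d_0/3]$. We say that a combination $\Phi=(a_i,\phi_i)_i$ has \emph{charge} $Q\in\F_q$ if
\begin{equation}\label{eq:charge}
\sum_{i\,:\,\hgt(\phi_i)\le y}a_i=Q
\end{equation}
for more than half of all $y\in I$, in Lebesgue measure. A combination has at most one charge. Write $\Phi(\bh):=\sum_ia_i\ind_{\phi_i(\bh)}\in\F_q^{\Sigma^r}$, so that $w_\Phi(\bh,f)=\langle\Phi(\bh),f\rangle$. Below, $\bh\in H^r$ is uniform and $\bh'$ is obtained by taking independent twins of its coordinates.

\begin{claim}[Conservation of charge]\label{clm:charge}
If $\Pr[\Phi(\bh)=\Phi'(\bh')]\ge\zeta$, then $\Phi$ and $\Phi'$ both have a charge, and the charges are equal.
\end{claim}

We first finish the soundness analysis using this claim. Let $(A_j,B_j)_{j=0}^p$ be any reconfiguration sequence between the endpoints, and suppose that $\Corr(A_j)\ge1/2+\zeta$ for all $j$. Choose $\Phi_j$ with $|\corr(A_j,\Phi_j)|\ge1/2+\zeta$. We may take $\Phi_0$ to be the single term $(1,\psi_s)$ and $\Phi_p$ to be the single term $(1,\psi_t)$, padded with zero coefficients. Then $\Phi_0$ has charge $1$, while $\Phi_p$ has charge $0$.

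Changing one entry of $A$ changes any correlation by at most $2\omega\le\zeta/2$. So $\corr(A_j,\Phi_j)$ and $\corr(A_j,\Phi_{j+1})$ both have absolute value at least $1/2+\zeta/2$. Let $\sigma,\sigma'$ be their signs. If $q>2$, both signs are positive, since $\kappa\ge-1/2$. For all $w,w',a\in\F_q$ we have
\[
\sigma\kappa(w-a)+\sigma'\kappa(w'-a)\le1+\sigma\sigma'\kappa(w-w').
\]
For $q=2$, this is the inequality $y+z\le1+yz$ on $\{\pm1\}$. For $q>2$, it holds because $a$ cannot equal two different elements.

Apply the inequality with $w=w_{\Phi_j}(\bh,f)$, $w'=w_{\Phi_{j+1}}(\bh',f)$ and $a=A_j[\bx(\bh),f]$, noting that $\bx(\bh)=\bx(\bh')$. If $\Phi_j(\bh)\ne\Phi_{j+1}(\bh')$, then $w-w'$ is uniform over the choice of $f$, so $\kappa(w-w')$ has mean zero. Taking expectations gives
\[
1+\zeta\le1+\Pr[\Phi_j(\bh)=\Phi_{j+1}(\bh')].
\]
By Claim~\ref{clm:charge}, all the $\Phi_j$ have the same charge, which is a contradiction.

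Hence $\Corr(A_j)<1/2+\zeta$ for some $j$. By Lemma~\ref{lem:decode} and \eqref{eq:clean}, the value of $(A_j,B_j)$ is at most $\theta(k,q)+(2k+3)\zeta<s$. This proves Theorem~\ref{thm:main}(a).

\begin{proof}[Proof of Claim~\ref{clm:charge}]
Each of the $2\ell$ terms of $\Phi$ and $\Phi'$ produces a tuple in $\Sigma^r$, namely $\phi_i(\bh)$ or $\phi_i'(\bh')$. Call two terms \emph{close} if their distance is at most $\gamma$, where we use $d$ for terms of the same combination and $d^*$ for terms of different ones. Two terms that are not close produce the same tuple with probability at most $(1-\gamma)^r$. By the choice of $r$, there is an outcome in which $\Phi(\bh)=\Phi'(\bh')$ and only close terms produce the same tuple.

Fix this outcome and group the terms by their tuples. In each group, the coefficients coming from $\Phi$ and those coming from $\Phi'$ have the same sum. There are two kinds of groups.
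\begin{description}
\item[Case I:] The group has terms from both combinations. By Claim~\ref{clm:height}, its heights lie all below $I$ or all above $I$. So its contribution to \eqref{eq:charge} does not depend on $y\in I$, and is the same for $\Phi$ and $\Phi'$.
\item[Case II:] The group has terms from one combination only. Its coefficients sum to zero, and its heights lie in an interval of length $\gamma$. So it contributes zero whenever $y$ is outside that interval.
\end{description}
For each combination, the intervals of Case~II have total length at most $\ell\gamma=|I|/4$. Hence the total contribution of Case~I is the charge of both.
\end{proof}

\subsection{Proof of the Decoding Lemma}\label{sec:decode}

We need one direction of the subsampling theorem for dense CSPs~\cite{AVKK03,BHHS11}. We include a proof of the form that we use, by the entropy method of~\cite{RT12,BH13}. For finite sets $U,\Gamma$, a payoff $P:(U\times\Gamma)^r\to[-1,1]$ and $W\in U^R$, let
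\[
\OPT:=\max_{\phi:U\to\Gamma}\ \E_{u\in U^r}\,P\big((u_j,\phi(u_j))_{j}\big),\qquad
\OPT_W:=\max_{\lambda\in\Gamma^R}\ \E_{i\in[R]^r}\,P\big((W_{i_j},\lambda_{i_j})_{j}\big).
\]

\begin{lemma}\label{lem:sub}
If $R$ and $|U|$ are large enough in terms of $r$, $|\Gamma|$ and $\zeta>0$, then $\Pr_W[\OPT_W>\OPT+\zeta]\le\zeta$.
\end{lemma}
\begin{proof}
Choose $W$ uniformly, take an optimal $\lambda$, and randomly permute the pairs $Z_i=(W_i,\lambda_i)$. The $Z_i$ are now exchangeable, and the $W_i$ are still independent and uniform. Moreover, $\E\,\OPT_W\le\E\,P(Z_1,\dots,Z_r)+r^2/R$.

Let $L:=\log|\Gamma|$, and let $\mathsf H_j$ be the conditional entropy of $Z_{j+1}$ given $Z_{\le j}$. By exchangeability, $\mathsf H_j$ is nonincreasing. Independence of the $W_i$ gives the mutual information bound
\[
(R-j)\,\mathsf I(W_{j+1};Z_{\le j})\le\mathsf I(W_{>j};Z_{\le j})\le jL.
\]
So $|\mathsf H_j-\log|U||\le L$ for $j\le R/2$. Hence some $j\le\sqrt R$ has $\mathsf H_j-\mathsf H_{j+r}=O(rL/\sqrt R)$.

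Condition on $Z_{\le j}$, and let $D$ be the conditional law of $Z_{j+1}$. The expected relative entropy of the conditional law of $(Z_{j+1},\dots,Z_{j+r})$ from $D^r$ is at most $r(\mathsf H_j-\mathsf H_{j+r})$. The expected relative entropy of the $U$-marginal of $D$ from uniform is at most $jL/(R-j)$. Both tend to zero as $R\to\infty$. By Pinsker's inequality, we may replace these $r$ pairs by independent pairs, each consisting of a uniform $u$ and a label drawn from $D(\cdot\mid u)$, at a cost of $o(1)$ in expected payoff. Drawing $\phi(u)\sim D(\cdot\mid u)$ once for each $u$ achieves that payoff up to $r^2/|U|$. Thus $\E\,\OPT_W\le\OPT+o(1)$ as $R,|U|\to\infty$.

Finally, changing one $W_i$ changes $\OPT_W$ by at most $2r/R$. The bounded differences inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
The indicator of \eqref{eq:test} is the average of $\chi(\text{left side}-\text{right side})$ over the $q$ additive characters $\chi$ of $\F_q$. The trivial character contributes $1/q$.

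Fix a nontrivial $\chi$ and a tuple $W$. Expand $\chi(B[W,g])=\sum_{\beta\in\F_q^\Omega}b_\beta\,\chi(\langle\beta,g\rangle)$, where $\sum_\beta|b_\beta|^2=1$. Note that $\E_{c\in\F_q^*}\chi(cy)=\kappa(y)$. Averaging over $g$, $\nu$, the $c_j$ and the independent probes, the term of $\chi$ equals
\[
\sum_\beta|b_\beta|^2\,(1-\eta)^{|\mathrm{supp}\,\beta|}\ m_W(\beta)^{k-2},\qquad
m_W(\beta):=\E_{\rm probe}\ \kappa\big(\langle\beta,\tilde f\rangle-A[\bx,f]\big).
\]
The $\beta$ with support larger than $\ell$ contribute at most $\zeta$. Every other $\beta$ has the form $\sum_{i\le\ell}a_i\ind_{(\tau_i,\lambda^i)}$.

Fix the $a_i$, the $\tau_i$ and a sign $\sigma$. Let $\Gamma=\Lambda^\ell$, and define
\[
P\big((u_j,(z_j^1,\dots,z_j^\ell))_j\big):=\sigma\,\E\ \kappa\Big(\sum_ia_i\,f\big(\tau_i,\pi_{h_1}(z_1^i),\dots,\pi_{h_r}(z_r^i)\big)-A[\bx(\bh),f]\Big),
\]
where $h_j$ is a uniform edge at $u_j$ and $f$ is uniform in $\cF$. For this payoff, $\OPT_W$ is the maximum of $\sigma\,m_W(\beta)$ over $\lambda^1,\dots,\lambda^\ell$, and $\OPT$ is the maximum of $\sigma\,\corr(A,\Phi)$ over $\phi_1,\dots,\phi_\ell$.

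There are $N=2(q|\cT|)^\ell$ choices of coefficients, times and sign. Apply Lemma~\ref{lem:sub} to each, with error $\zeta/N$. For all but a $\zeta$ fraction of $W$, every $\beta$ of support at most $\ell$ then satisfies
\[
|m_W(\beta)|\le\Corr(A)+\zeta\qquad\text{and}\qquad m_W(\beta)\le\Corr^+(A)+\zeta.
\]
Since $|m_W(\beta)|\le1$, the three errors add up to at most $\zeta+\zeta+(k-2)\zeta$, as required.
\end{proof}

\section{\NP-Hardness at Soundness One Half}\label{sec:np}

In this section we prove the \NP-hardness in Theorem~\ref{thm:tri} and deduce Corollary~\ref{cor:sat}.

\begin{theorem}\label{thm:np}
Let $k\ge3$, with $q=2$ or $k=3$. Then $\gaplin$ is \NP-hard whenever $1/2<s<1-\eps<1$.
\end{theorem}
\begin{proof}
Take $\zeta>0$ with $1/2+(k+6)\zeta<s$, then $\eta\le\min\{\zeta,\eps/6\}$, and then $\ell$ with $(1-\eta)^\ell\le\zeta$. Let $T:=\lceil2k/\eta\rceil$. Let $\cT$ consist of the points $-\infty=t_0<t_1<\dots<t_T=\infty$ that cut the standard normal distribution into $T$ equal parts.

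Start from an instance of Theorem~\ref{thm:raz}. We take $\delta_0$ small and $r$ large, as required below; then $R$ is large and $\omega$ is small. The family $\cF$ has one member for each tuple of maps $y_1,\dots,y_r:\Sigma\to\{\pm1\}$, namely
\[
f(\tau,\sigma_1,\dots,\sigma_r):=\ind\Big[\frac1{\sqrt r}\sum_{j=1}^ry_j(\sigma_j)\le\tau\Big]\in\{0,1\}\subseteq\F_q .
\]
Fix any $\lambda^0\in\Lambda^R$. The starting assignment is $A\equiv0$ with $B[W,g]=g(t_0,\lambda^0)$. The final assignment is $A\equiv1$ with $B[W,g]=g(t_T,\lambda^0)$. Since $f(t_0,\cdot)\equiv0$ and $f(t_T,\cdot)\equiv1$, both have $\acc\ge1-\eta$.

\paragraph{Completeness.}
Let $\phi$ and $\psi$ agree on all edges. Rewrite the tables $B[W,\cdot]$, one $W$ at a time, to reach their encoding at time $t_0$. To pass from time $t_j$ to time $t_{j+1}$, update $A$ and then rewrite the tables one at a time. After time $t_T$, rewrite the tables once more to reach the final assignment.

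For large $r$, the central limit theorem shows that a probe reads an entry of $A$ that differs between times $t_j$ and $t_{j+1}$ with probability at most $2/T$. At any moment at most one table is partly rewritten. So $\acc\ge1-\eta-2k/T-1/|U|\ge1-3\eta$ throughout, and \eqref{eq:clean} gives value at least $1-\eps$.

\paragraph{Soundness.}
Suppose that the Label Cover value is at most $\delta_0$. We claim that for every $\ell$-combination $\Phi$ there is a distribution $D_\Phi$ on $\F_q$ such that
\begin{equation}\label{eq:indep}
\E_{\bx,f}\ d_{\rm TV}\big(\text{law of }w_\Phi(\bh,f)\text{ given }(\bx,f),\ D_\Phi\big)\le\zeta,
\end{equation}
where $\bh$ is uniform and $\bx=\bx(\bh)$.

To see this, let $\xi_j:=(y_j(\phi_i(h_j)))_{i\in[\ell]}\in\{\pm1\}^\ell$ and $S:=r^{-1/2}\sum_j\xi_j$. Then $w_\Phi=\sum_ia_i\ind[S_i\le\tau_i]$. Given $(\bx,f)$, the vectors $\xi_j$ are independent, and the law of $\xi_j$ depends only on $(x_j,y_j)$. Their conditional means $m_j$ are therefore i.i.d., and they are centered by the symmetry $y_j\mapsto-y_j$. Also,
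\[
\E\,m_{j,i}^2=\Pr[\phi_i(h)=\phi_i(h')]\le\delta_0 ,
\]
where $h'$ is a twin of $h$. The inequality holds because this probability is the expected agreement of $\phi_i$ with the assignment that copies $\phi_i$ from a random edge at each $x$.

It follows that the conditional mean of $S$ has expected norm at most $\sqrt{\ell\delta_0}$. Each entry of the conditional covariance of $S$ differs from that of $C:=\E\,\xi_1\xi_1^\top$ by at most $\delta_0+r^{-1/2}$ in expectation. Let $Z\sim N(0,C)$. For any function $\Psi$ whose first three derivatives are bounded by $K$, Lindeberg's replacement argument now gives
\[
\E_{\bx,f}\,\big|\E[\Psi(S)\mid\bx,f]-\E\,\Psi(Z)\big|=O_{\ell,K}\big(\sqrt{\delta_0}+r^{-1/2}\big).
\]
The indicator of each of the $2^\ell$ cells defined by the thresholds $\tau_i$ lies between two smooth functions that differ only within distance $\alpha$ of a threshold, with $K$ depending only on $\alpha$ and $\ell$. Each $Z_i$ is standard normal, so that region has Gaussian probability $O(\ell\alpha)$. Take $\alpha$ small, and then $\delta_0$ small and $r$ large, in terms of $\ell$ and $\zeta$ only. This proves \eqref{eq:indep}, with $D_\Phi$ the law of $\sum_ia_i\ind[Z_i\le\tau_i]$.

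Now let $p_b:=\Pr_{\bh,f}[A[\bx(\bh),f]=b]$. By \eqref{eq:indep}, $\corr(A,\Phi)$ is within $2\zeta$ of $\E_{b\sim D_\Phi}\frac{qp_b-1}{q-1}$. Along any reconfiguration sequence, $p_0$ goes from $1$ to $0$ in steps of size at most $\omega\le\zeta/2$. At the first moment when $p_0\le1/2$, every $p_b$ is at most $1/2+\omega$. At that moment:
\begin{itemize}
\item if $q=2$, then $\Corr(A)\le3\zeta$;
\item for any $q$, we have $\Corr^+(A)\le\frac{q/2-1}{q-1}+3\zeta$.
\end{itemize}
Use the first bound when $q=2$ and the second when $k=3$. In both cases, Lemma~\ref{lem:decode} and \eqref{eq:clean} bound the value by $1/2+(k+6)\zeta<s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Take $k=3$ and $q=2$, and replace each equation by the four clauses that exclude its violating triples. An assignment of value $y$ now has value $(3+y)/4$, and the endpoints satisfy all clauses. Let the completeness tend to $1$ and the soundness to $1/2$.
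\end{proof}

\section{Short Sequences below the Threshold}\label{sec:short}

In this section we prove Theorem~\ref{thm:main}(b). We start with an ordering lemma that will also be used by the algorithm.

\subsection{Ordering Variables by a Gaussian Field}

Let $D\subseteq V$. A set $S\subseteq D$ \emph{splits} a constraint if the constraint meets both $S$ and $D\setminus S$. A \emph{Gaussian field} on $D$ is a centered Gaussian vector $(G_v)_{v\in D}$ with unit variances. We write $\rho_{uv}$ for its correlations.

\begin{lemma}\label{lem:sweep}
For all $k\ge2$ and $\zeta>0$ there is $\delta_1>0$ with the following property. Let $G$ be a Gaussian field on $D$ such that
\begin{enumerate}
\item[(i)] $\sum_{u,v\in D}\mu(u)\mu(v)|\rho_{uv}|\le\delta_1$, and
\item[(ii)] $\Pr[G_v\le0\text{ for all }v\in e\cap D]\ge2^{1-k}-\zeta$ for all but a $\zeta$ fraction of the constraints $e$.
\end{enumerate}
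Order $D$ by increasing $G_v$, breaking ties arbitrarily. Then, with probability at least $1/2$, every prefix splits at most a $1-2^{2-k}+4\zeta$ fraction of the constraints.
\end{lemma}
\begin{proof}
We first show that the worst threshold is zero. For a constraint $e$ that meets $D$, let $F(\tau):=\Pr[\max_{v\in e\cap D}G_v\le\tau]$. By symmetry, the set $\{v:G_v\le\tau\}$ leaves $e$ unsplit with probability $F(\tau)+F(-\tau)$. If the covariance is nonsingular, conditioning on the coordinate that attains the maximum gives the standard formula (see~\cite{CCK15})
\[
F'(\tau)=\frac{\exp(-\tau^2/2)}{\sqrt{2\pi}}\sum_{v\in e\cap D}\Pr\big[G_u-\rho_{uv}G_v\le(1-\rho_{uv})\tau\ \text{ for all }u\in(e\cap D)\setminus\{v\}\big].
\]
The sum is nondecreasing in $\tau$, so $F'(\tau)\ge F'(-\tau)$ for $\tau\ge0$. Hence $F(\tau)+F(-\tau)\ge2F(0)$. The singular case follows by continuity. By (ii), the expected fraction of unsplit constraints is at least $2^{2-k}-3\zeta$ at every threshold.

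Cut the line into $L:=\lceil4k/\zeta\rceil$ intervals of equal Gaussian measure. Consider the unsplit fraction at each cut point, and the mass of the variables falling in each interval. Each of these is a weighted average of indicators of events involving at most $k$ coordinates. The covariance of two such indicators is a continuous function of the joint correlation matrix, and it vanishes when the cross-correlations vanish. By (i), the cross-correlations of two random constraints have expected absolute sum at most $k^2\delta_1$. So compactness and Markov's inequality show that all these averages have variance tending to zero with $\delta_1$, uniformly over instances.

For small $\delta_1$, Chebyshev's inequality therefore gives the following with probability at least $1/2$: each unsplit fraction is within $\zeta/2$ of its mean, and each interval receives mass at most $2/L$. Any prefix then differs from the prefix at a cut point by a set that meets at most a $2k/L\le\zeta/2$ fraction of the constraints.
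\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Fix $\zeta\in(0,1)$ with $\theta(k,q)-5\zeta\ge s$. Let $\gamma:=\min\{\delta_1/2,\ \zeta/(4k+3)\}$ and $\eps:=\gamma^2$. Let $\psi_0,\dots,\psi_p$ be a sequence of value at least $1-\eps$.

\paragraph{Grouping the Variables.}
We build disjoint sets $V_1,V_2,\dots$ as follows. Given $V_1,\dots,V_{j-1}$, look for the first assignment $z_j$ in the sequence for which
\[
V_j:=\{v\notin V_1\cup\dots\cup V_{j-1}:\ z_j(v)\ne\psi_0(v)\}
\]
has mass at least $\gamma$. By Fact~\ref{fact:light}, $\mu(V_j)\le2\gamma$. Stop when there is no such assignment. This yields $M\le1/\gamma$ groups; let $D$ be their union. By the stopping rule, any two assignments of the sequence differ on a subset of $V\setminus D$ of mass less than $2\gamma$.

An equation satisfied by all of $\psi_0,z_1,\dots,z_M$ meets at most $k-1$ groups. Otherwise its variables lie in $k$ different groups. If $V_j$ is the earliest of these, then $z_j$ and $\psi_0$ differ in exactly one variable of the equation, which is impossible. Thus all but an $(M+1)\eps\le\zeta$ fraction of the equations meet at most $k-1$ groups.

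Give each group one independent standard Gaussian, shared by its variables. This field satisfies (ii) of Lemma~\ref{lem:sweep}, and it satisfies (i) because $\sum_j\mu(V_j)^2\le2\gamma$. Fix an order of the groups for which the conclusion of the lemma holds. Call its $M+1$ unions of initial groups \emph{checkpoints}. Each checkpoint $S$ splits a fraction $\sigma_S\le1-2^{2-k}+4\zeta$ of the equations.

\paragraph{Shortcuts.}
For an equation $e$, let $e^S(\psi)$ be the part of its left side that involves variables of $S$, evaluated at $\psi$. For two assignments $a,b$ of the sequence, let
\[
K_S(a,b):=\Pr_e\big[S\text{ splits }e\ \text{ and }\ e^S(a)=e^S(b)\big].
\]
Call $a$ and $b$ \emph{compatible} if $K_S(a,b)\ge\sigma_S/q-\gamma$ at every checkpoint.

Suppose that they are compatible. Go directly from $a$ to $b$, changing the groups in the chosen order and then changing $V\setminus D$. Discard the equations that $a$ or $b$ violates, and those containing a variable outside $D$ on which $a$ and $b$ differ. These form at most a $2\eps+2k\gamma$ fraction. At checkpoint $S$, a remaining equation holds if it is unsplit, because then it sees only $a$ or only $b$. It also holds if $e^S(a)=e^S(b)$. Between checkpoints, and after the last one, we lose at most another $2k\gamma$. So this direct sequence has value at least
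\[
\min_S\Big(1-\sigma_S+\frac{\sigma_S}q\Big)-\gamma-2\eps-4k\gamma\ \ge\ \theta(k,q)-5\zeta\ \ge\ s .
\]

\paragraph{Shortcuts Cannot Be Avoided.}
Take any $N:=\lceil1/\gamma\rceil$ assignments and a checkpoint $S$. Two independent samples from a distribution on $\F_q$ agree with probability at least $1/q$. So the average of $K_S$ over all $N^2$ ordered pairs is at least $\sigma_S/q$. The diagonal contributes at most $1/N$, and hence some two of the assignments have $K_S\ge\sigma_S/q-\gamma$.

Color each incompatible pair by a checkpoint at which it fails. We have just seen that no $N$ assignments form a monochromatic clique. By Ramsey's theorem, there is $N^*=N^*(\gamma)$ such that any $N^*$ assignments include a compatible pair.

Finally, form a graph on $\{\psi_0,\dots,\psi_p\}$ by joining two assignments if they are consecutive or compatible. On a shortest path from $\psi_0$ to $\psi_p$, the vertices in odd positions are pairwise incompatible. So the path has fewer than $2N^*$ edges. Each edge is a direct sequence of value at least $s$, with at most $n$ steps. This proves the theorem with $C=2N^*$. The resulting sequence is an \NP\ witness. \qed

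\section{Approximation Algorithms}\label{sec:alg}

In this section we prove Theorem~\ref{thm:unique} and complete the proof of Theorem~\ref{thm:tri}. We use Slepian's inequality~\cite{Sle62}: for a centered Gaussian vector with given variances, increasing the covariances cannot decrease the probability that all coordinates are at most zero.

\subsection{An Orthant Inequality}

Call a matrix \emph{paired} if it has the form $\sum_{|S|\ge2}w_S\ind_S\ind_S^\top$ with all $w_S\ge0$. This is the convex relaxation of the rule that no variable of a constraint moves alone.

\begin{lemma}\label{lem:orthant}
If a centered Gaussian vector $G\in\mathbb R^j$ has a paired covariance matrix, then $\Pr[G_v\le0\text{ for all }v]\ge2^{1-j}$.
\end{lemma}
\begin{proof}
Replace each set $S$ by all of its pairs, each with weight $w_S/(|S|-1)$. This keeps the variances and does not increase any covariance. By Slepian's inequality, we may therefore assume that $G_v=\sum_{u\ne v}J_{uv}$, where the $J_{uv}=J_{vu}$ are independent centered Gaussians.

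For $\sigma\in\{\pm1\}^j$, let $\mathcal E_\sigma$ be the event that $\sum_{u\ne v}\sigma_u\sigma_vJ_{uv}\le0$ for all $v$. The array $(\sigma_u\sigma_vJ_{uv})$ has the same law as $J$, so all $2^j$ events have the probability that we want to bound. If $\sigma$ minimizes $\sum_{u<v}\sigma_u\sigma_vJ_{uv}$, then no single sign change lowers the sum, so both $\mathcal E_\sigma$ and $\mathcal E_{-\sigma}$ occur. Thus at least two of the events always occur.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

Fix $\zeta>0$ with $2^{2-k}-5\zeta\ge s$. We choose $\gamma$, then $\delta$, and then $\eps$, each small enough in terms of $k$, $\zeta$ and the earlier ones.

\paragraph{The Algorithm.}
Let $D$ be the set of variables on which $\psi_s$ and $\psi_t$ differ. Reject if an endpoint has value below $1-\eps$, or if a variable of $D$ has mass above $\eps$. Otherwise, set $U:=D$ and repeat the following stage while $\mu(U)\ge\delta$.

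Find a positive semidefinite matrix $Y\in[0,1]^{U\times U}$, and a paired matrix $K_e$ for each constraint $e\subseteq U$, such that
\begin{align}
&\textstyle\sum_{v\in U}\mu(v)Y_{vv}\ge\delta/2,\label{eq:sdp1}\\
&\textstyle\sum_{v\in U}\mu(v)Y_{uv}\le3\delta\,Y_{uu}\quad\text{for all }u\in U,\label{eq:sdp2}\\
&\textstyle\sum_{e\subseteq U}\big\|Y|_{e\times e}-K_e\big\|_{\max}\le3\eps|E|.\label{eq:sdp3}
\end{align}
Here $\|\cdot\|_{\max}$ is the largest absolute entry, and \eqref{eq:sdp2} is a spreading constraint of the kind used for small-set expansion~\cite{RST10}. Reject if no solution is found. Otherwise, take the first $\lambda$ among $\frac\delta4,\gamma\frac\delta4,\gamma^2\frac\delta4,\dots$ for which the sets
\[
P:=\{v\in U:Y_{vv}\ge\lambda\},\qquad N:=\{v\in U:\gamma\lambda\le Y_{vv}<\lambda\}
\]
satisfy $\mu(N)\le\gamma\mu(P)$. Declare $P$ a \emph{block}, record $\rho_{uv}:=Y_{uv}/\sqrt{Y_{uu}Y_{vv}}$ for $u,v\in P$, and remove $P$ from $U$.

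When $\mu(U)<\delta$, accept.

\paragraph{Termination.}
By \eqref{eq:sdp1}, the first candidate for $\lambda$ already gives $\mu(P)\ge\delta/4$. Each failed candidate multiplies $\mu(P)$ by more than $1+\gamma$. So the chosen $\lambda$ is at least a constant $\lambda_*=\lambda_*(\gamma,\delta)>0$, and there are at most $4/\delta$ stages.

\paragraph{Completeness.}
Suppose that there is a sequence of value at least $1-\eps$. The initial checks pass by Fact~\ref{fact:light}. In a given stage, follow the sequence until the set $Z\subseteq U$ of variables that differ from $\psi_s$ first has mass at least $\delta$. This moment exists because $U\subseteq D$. By Fact~\ref{fact:light}, $\mu(Z)\le2\delta$. A constraint $e\subseteq U$ with $|e\cap Z|=1$ is violated either at this moment or by $\psi_s$, so there are at most $2\eps|E|$ of them. Hence $Y=\ind_Z\ind_Z^\top$ is feasible.

For a small constant $\xi>0$, the matrix $(1-2\xi)\ind_Z\ind_Z^\top+\xi\,\mathrm{Id}+\xi^2\ind\ind^\top$ is feasible with an inverse polynomial margin. So the ellipsoid method finds an exactly feasible solution in polynomial time, and the algorithm accepts.

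\paragraph{Soundness.}
Suppose that the algorithm accepts. We construct a sequence of value at least $s$. Let $G$ be the Gaussian field on $D$ that has the recorded correlations inside each block, with different blocks and all leftover variables independent. All of its correlations are nonnegative. We check the hypotheses of Lemma~\ref{lem:sweep}.

If $u,v$ lie in one block $P$ and $Y_{vv}\ge Y_{uu}$, then $\rho_{uv}\le Y_{uv}/Y_{uu}$. By \eqref{eq:sdp2}, the block contributes at most $6\delta\mu(P)$ to the sum in (i). The leftover variables contribute at most $\delta$. So (i) holds once $7\delta\le\delta_1$.

A constraint with a variable outside $D$ satisfies the inequality in (ii), by Slepian's inequality. For a constraint $e\subseteq D$, consider the first stage whose block $P$ meets $e$. At that stage $e\subseteq U$. We discard $e$ in three cases:
\begin{itemize}
\item no block meets $e$, which accounts for at most a $\delta$ fraction of the constraints;
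\item $e$ meets the set $N$ of that stage, which accounts for at most a $k\gamma$ fraction in total;
\item $\|Y|_{e\times e}-K_e\|_{\max}>\gamma\lambda_*$, which by \eqref{eq:sdp3} accounts for at most a $12\eps/(\gamma\delta\lambda_*)$ fraction.
\end{itemize}
By the choice of constants, at most a $\zeta$ fraction is discarded.

Let $e$ be a remaining constraint. Each $v\in e\setminus P$ has $Y_{vv}<\gamma\lambda$, and so $(K_e)_{vv}\le2\gamma\lambda$. Thus the sets in the decomposition of $K_e$ that are not contained in $P$ have total weight at most $2k\gamma\lambda$. Deleting them leaves a paired matrix $K'$ on $e\cap P$ with
\[
|K'_{uv}-Y_{uv}|\le3k\gamma\lambda\le3k\gamma\sqrt{Y_{uu}Y_{vv}}\qquad\text{for all }u,v\in e\cap P.
\]
So $K'$ has positive diagonal, and its correlation matrix is within $O(k\gamma)$ of $\rho$ on $e\cap P$. Orthant probabilities are uniformly continuous on the compact set of correlation matrices. For small $\gamma$, Lemma~\ref{lem:orthant} therefore shows that $G\le0$ on $e\cap P$ with probability at least $2^{1-|e\cap P|}-\zeta$. Independently of this, $G\le0$ on $e\setminus P$ with probability at least $2^{-|e\setminus P|}$, by Slepian's inequality. This proves (ii).

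Now change the variables of $D$ from $\psi_s$ to $\psi_t$ in the order given by $G$. An unsplit constraint sees only $\psi_s$ or only $\psi_t$. By Lemma~\ref{lem:sweep}, with probability at least $1/2$ the sequence has value at least $2^{2-k}-4\zeta-2\eps\ge s$. \qed

\subsection{Small Fields}

For Boolean equations with $k\ge4$, a random assignment does better than the semidefinite program.

\begin{lemma}\label{lem:random}
For every $s<1/q$ there is $\eps>0$ such that $\gaplin$ is in \P.
\end{lemma}
\begin{proof}
Let $L:=\{v:\mu(v)\le\eps\}$. Accept exactly when both endpoints have value at least $1-\eps$ and agree outside $L$. By Fact~\ref{fact:light}, we accept in the completeness case.

Conversely, suppose that we accept. Let $z$ be uniformly random on $L$ and equal to $\psi_s$ elsewhere. Go directly from each endpoint to $z$, in a fixed order. For $\zeta\ge\eps$, mark $O(1/\zeta)$ positions in this order, including both ends, with mass at most $2\zeta$ between consecutive marks.

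At a mark, an equation that contains a randomized variable holds with probability $1/q$, and any other equation sees only the endpoint. So the expected value is at least $1/q-\eps$. By the Efron--Stein inequality, the variance is at most $\sum_{v\in L}(k\mu(v))^2\le k^2\eps$. If $\eps$ is small in terms of $\zeta$ and $k$, some $z$ therefore gives value at least $1/q-\eps-\zeta$ at every mark. The sequence through $z$ then has value at least $1/q-(2k+2)\zeta$, which exceeds $s$ for small $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For $s<1/2$, use Lemma~\ref{lem:random} if $q=2$ and Theorem~\ref{thm:unique} if $k=3$. For $1/2<s<\theta(k,q)$, combine Theorem~\ref{thm:np} with Theorem~\ref{thm:main}(b). The last case is Theorem~\ref{thm:main}(a). Decreasing $\eps$ only strengthens the promise, so the upper bounds hold for all sufficiently small $\eps$.
\end{proof}

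\section{Conclusion and Open Questions}

For linear equations with near-perfect completeness, we found the exact soundness at which reconfiguration stops having short witnesses, for every arity $k\ge3$ and every finite field. When $q=2$ or $k=3$, and for unique constraints in general, we also found the exact limit of efficient algorithms.

Several questions remain. For $q\ge3$ and $k\ge4$, we only place the limit of efficient algorithms between $\max\{1/q,2^{2-k}\}$ and $\theta(k,q)$. All of our thresholds concern completeness close to $1$, and we do not know how they move as the completeness decreases. Finally, our upper bounds rely on the fact that no variable of a constraint can move alone. This fails for 3-SAT and for Vertex Cover, whose exact thresholds of \PSPACE-hardness we have not determined. Does every CSP pass from \NP\ to \PSPACE-completeness at a single point, or can an intermediate level of the polynomial hierarchy appear?

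\end{document}
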